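\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Self-Similar Collapse in Generalized Korteweg-de Vries Equations
with Compactons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compactons of the Cooper-Shepard-Sodano equation $K^*(l,p)$ satisfy the
standard stability criterion when $2<l<p+6$. We prove that, for every $p>0$,
the equation has a single-humped, finite-energy, self-similar collapsing
solution if and only if $l>p+6$. Just above this threshold the solution is a
shrinking compacton followed by a wake, and we locate its front in terms of a
Beta function. For large $l$ the front disappears. In that range we also
construct smooth, strictly positive, periodic solutions whose amplitude
becomes infinite in finite time.
\end{abstract}

\maketitle

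A stability criterion for solitary waves does not say what a nonlinear field
equation does once the criterion fails. For a focusing nonlinearity one
expects collapse, that is, an amplitude which diverges in finite time. This is
hard to establish for equations of Korteweg-de Vries (KdV) type, which lack the
virial argument available for the nonlinear Schr\"odinger equation. In this
Letter we consider the generalized KdV equation of Cooper, Shepard and Sodano
(CSS) \cite{CSS}. We first determine exactly the exponents for which it has a
single-humped self-similar collapsing solution of finite energy. We then
describe these solutions near and far from the threshold, and in the second
case we obtain collapse from smooth periodic data.

Rosenau and Hyman \cite{RH} found that nonlinear dispersion can give solitary
waves of compact support, or compactons. The CSS equation is a Hamiltonian
counterpart of their model. After $x$ and $t$ are rescaled to remove the
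positive dispersion coefficient, it reads
\be\label{css}
u_t+F[u]_x=0\,,\qquad
F[u]=u^pu_{xx}+\tfrac p2u^{p-1}u_x^2+u^{l-1}\,.
\ee
We take $u\ge0$ and real exponents $p>0$, $l>2$. The conserved mass, momentum
and energy are
\be
M=\int u\,dx\,,\qquad P=\frac12\int u^2dx\,,\qquad
H=\int\Big(\frac12u^pu_x^2-\frac{u^l}{l}\Big)dx\,.
\ee

Cooper, Khare and Saxena \cite{CKS} showed that a compacton of velocity $c$ has
\be\label{cks}
\frac HP=c\,\frac{l-p-6}{l+p+2}\,,\qquad P\propto c^{\frac{p+6-l}{2(l-2)}}\,.
\ee
From the criterion $dP/dc>0$ \cite{DK} they obtained the stability range
$2<l<p+6$, and they mentioned collapse as a possibility at high powers. For
$p=2$, Germain, Harrop-Griffiths and Marzuola proved that compactons minimize
$H$ at fixed $P$ when $l<8$ \cite{GHM1}, and they developed a local existence
theory for $l=4$ \cite{GHM2}. Also for $p=2$, Hakkaev, Ramadan and Stefanov
\cite{HRS} found spectral stability for $l\le8$ and an unstable mode for $l>8$.
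Smooth compactly supported solutions can lose regularity \cite{ZR,GHM2}, but
this happens already for $l<p+6$, where the amplitude cannot diverge. Indeed,
on the line or on a circle the Cauchy-Schwarz inequality gives the familiar
bound
\be\label{apriori}
(\max u)^{p+4}\le C\Big(1+\int u^pu_x^2dx\Big)
\le C'\big[1+(\max u)^{l-2}\big]\,,
\ee
with constants depending on $P$ and $H$.

For linear dispersion ($p=0$), Martel and Merle \cite{MM} proved blow-up at
$l=6$. The similarity equation was studied in Refs.~\onlinecite{BW,Chapman}.
The results closest to ours are those of Koch \cite{Koch}, who constructed
finite-energy self-similar solutions for $l$ slightly above $6$, and of Lan
\cite{Lan}, who obtained stable blow-up in $H^1$ from them. Both perturb the
critical soliton. We know of no earlier proof of collapse for $p>0$, where the
equation is quasilinear and degenerates at $u=0$. The argument below covers the
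whole range $l>p+6$.

{\it Collapse theorem:}
Put
\be
n=\tfrac12(l-p-2)\,,\qquad \omega=3n+p=l+n-2\,,\qquad \beta=l-n=n+p+2\,,
\ee
so that $l>p+6$ means $n>2$. The ansatz
\be\label{ss}
u=\lambda^{-1}V(s)\,,\qquad s=-x/\lambda^n\,,\qquad
d\lambda/dt=-\lambda^{1-\omega}
\ee
solves Eq.~(\ref{css}) provided $F=F[V]$ satisfies
\be\label{ode}
F'=V+nsV'\,.
\ee
For $\omega>0$ we have $\lambda=[\omega(T-t)]^{1/\omega}$, so the amplitude
diverges as $(T-t)^{-2/(3l-p-6)}$. Write
\be
\psi=V^{p/2}V'\,,\qquad K=\tfrac12\psi^2\,,\qquad G=K+V^l/l\,.
\ee
A {\it collapse profile} is a positive solution of Eq.~(\ref{ode}) on an
interval $(s_-,s_+)$ which rises to a single maximum and then falls, tends to
zero at both ends, and has $\int G\,ds<\infty$. At a finite end we require
$F,K\to0$, and we continue $V$ by zero. We shall prove the following for every
$p>0$.

(i) {\it A collapse profile exists if and only if $l>p+6$. The profile that we
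construct has $H=0$, $s_+=\infty$ and $V\sim C_+s^{-1/n}$ as $s\to\infty$.
Either it has a front $s_-\ge0$, or else $s_-=-\infty$ and
$V\sim C_-|s|^{-1/n}$ as $s\to-\infty$. Here $C_\pm>0$.}

(ii) {\it For $l$ slightly above $p+6$ the profile can be chosen with a front.
As $l\downarrow p+6$ it converges uniformly, after rescaling, to the compacton
with $l=p+6$, and}
\be\label{law}
(l-p-6)\,s_-^{\frac{p+6}{p+4}}\longrightarrow
\frac{\sqrt2\,(p+6)^{\frac p{2p+8}}}{\pi(p+4)}\,
{\rm B}\Big(\frac{p+2}{2p+8},\frac12\Big)^2 .
\ee

(iii) {\it There is an $l_1(p)$ such that $s_-=-\infty$ for all $l\ge l_1(p)$.}

(iv) {\it Whenever $s_-=-\infty$, Eq.~(\ref{css}) has a strictly positive
$C^\infty$ solution of any prescribed spatial period, on some interval
$t_0\le t<T$, which collapses at $(x,t)=(0,T)$. In a fixed neighborhood of $x=0$
it differs from the solution (\ref{ss}) by $O((T-t)^j)$ for every $j$.}

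Three remarks explain the content of the theorem.
\begin{enumerate}
\item A point of fixed $s$ moves with velocity $c=ns\lambda^{2-l}$. The
amplitude and width therefore depend on the velocity as they do for compactons
\cite{CKS}. The momentum in the core, of order $\lambda^{n-2}$, drains into the
static tails.
\item A front carries no flux of mass, momentum or energy, so the three
conservation laws hold across it in the sense of distributions.
\item On the line the slow tail makes $M$ and $P$ infinite. The solutions in
(iv) have finite and conserved $M$, $P$ and $H$. They stay away from $u=0$, so
their singularity is not caused by the degeneracy.
\end{enumerate}
Below, $C$ and $\kappa$ are large and small positive constants which may change
from line to line.

{\it Balance laws:}
Let $D=F-V^{l-1}=V^{p/2}\psi'$ and $q=(l-1)V^{l-2}$. Then
\be\label{basic}
K'=DV'\,,\quad G'=FV'\,,\quad D'=V+(ns-q)V'\,,\quad
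(V^{p+1}V')'=VD+(p+2)K\,.
\ee
The conservation of mass, momentum and energy takes the form
\begin{align}
N&=nsV-F\,, & N'&=(n-1)V\,,\label{N}\\
E&=G-FV+\tfrac n2sV^2\,, & E'&=\tfrac12(n-2)V^2\,,\label{E}\\
J&=\tfrac12F^2-V^{p+1}V'-nsG\,, & J'&=-\beta(K-V^l/l)\,.\label{J}
\end{align}
For any constant $W$ the first two laws combine into
\be\label{level}
\big[G+F(W-V)+\tfrac n2s(W-V)^2\big]'=k(V,W)\equiv
\tfrac12(W-V)\big[nW-(n-2)V\big]\,.
\ee

We need two more functionals. They are modeled on Sonin's function for a linear
oscillator and on the virial identity for the dual linearized KdV equation
\cite{Martel}. The first is
\be\label{I}
I=\tfrac12D^2-V^{p+1}V'+(q-ns)K\,,\qquad I'=(q'-\beta)K\,.
\ee
For the second let $\sigma=(l-2)V^{l-1}/l$ and
\be\label{R}
R=F-2G/V\,,\qquad R'=V+2EV'/V^2\,,\qquad (VR)'=V^2+NV'\,.
\ee
Since $R-\sigma=V^{p/2+1}(V^{p/2-1}V')'$, we have
\begin{align*}
(V^{p+2}V')'&=V^2(R-\sigma)+(p+6)VK\,,\\
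(\tfrac12V^{p+2}R'^2)'&=R'\big[\tfrac12(l-2)V^{p+2}V'+2E(R-\sigma)\big]\,.
\end{align*}
It follows that
\be
Q=\tfrac12(l-2)V^{p+2}V'R+ER(R-2\sigma)-\tfrac12V^{p+2}R'^2
+\tfrac12(l-1)V\sigma R^2
\ee
satisfies
\be\label{Q}
Q'=\tfrac12(l+n-4+q')V^2R^2+\tfrac12(l-2)(p+6)VGR\,.
\ee

By Eq.~(\ref{N}), a solution can be continued as long as $V$ stays in a compact
subset of $(0,\infty)$. If $V'=V''=0$ at a point, then $V^pV'''=V$ there, so
$V'>0$ on both sides. We call such a point a {\it plateau}. At every other zero
$V'$ changes sign.

To treat the tails, let $n\ge2$ and
\be\label{mu}
\mu=|s|^{1/n-1}N\,,\qquad \mu'=\frac{n-1}{ns}\,|s|^{1/n-1}F\,.
\ee
Consider one infinite tail on which $V$ decays monotonically to zero. The
inequality $F\le(V^pV')'+V^{l-1}$ and an integration by parts give
\be\label{tail}
\frac{n-1}n\int_{r<|s|<r_1}|s|^{1/n-2}F\,ds\le
r^{1/n-1}\Big[\frac{V^p|V'|}r+V^{l-1}\Big]_{|s|=r}\,.
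\ee
The bracket tends to zero along a sequence $r\to\infty$. On a left tail with
$\mu(-\infty)=0$ it is an upper bound for $-N(-r)$. Since $N$ increases,
\be\label{impl}
\mu(-\infty)=0\quad\Longrightarrow\quad N>0\ \hbox{everywhere}.
\ee

{\it Absence of profiles for $l\le p+6$.}
Let $V$ be a collapse profile. Take a smooth cutoff $\chi\ge0$ equal to $1$
near $0$, and put $Y(r)=\int V^2\chi(s/r)ds$. By Eq.~(\ref{basic}), $FV-G$
differs from $(V^{p+1}V')'$ by an integrable function, and $V^{p+1}V'$ is itself
integrable. Testing Eq.~(\ref{E}) against $\chi(s/r)$ therefore gives
\be
nrY'+(2-n)Y=O(1/r)\,.
\ee
For $0\le n<2$ this forces $Y\to0$. It does so for $n<0$ too, because $Y=O(r)$
excludes the homogeneous solution $r^{1-2/n}$. In both cases $V=0$, a
contradiction.

For $n=2$ it shows that $\int V^2ds<\infty$. Now $E$ is constant and
$\int E\chi(s/r)ds=o(r)$, so $E=0$, that is, $G=V(sV-N)$. Moreover $N>0$. For
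finite $s_-$ this follows from $N(s_-)=0$. Otherwise the Cauchy-Schwarz
inequality gives $N=o(|s|^{1/2})$, and (\ref{impl}) applies. Hence $0<N\le sV$,
so $s>0$ and $(N/s)'\ge0$. Then $V\ge N/s$ cannot tend to zero at $s_+$. This
proves the ``only if'' part of (i). From now on $n>2$.

{\it A family of trajectories:}
Fix $S\ge1$ and let $\delta>0$ be small. For
$0<\eta\le\eta_S\equiv\sqrt{nS}\,\delta^{-p/2}$ we solve Eq.~(\ref{ode}) forward
from the point $s_0$, with
\be\label{data}
ns_0=\delta^p\eta^2+\delta^{l-2}-\frac1\eta\,,\qquad
V=\delta\,,\qquad V'=\eta\delta\,,\qquad F=\delta^{p+1}\eta^2+\delta^{l-1}\,.
\ee
At $s_0$ one finds
\[
N=-\frac\delta\eta\,,\quad R=\sigma\,,\quad R'=-\eta R\,,\quad
2E=\delta(N-R)<0\,,\quad
I=\tfrac12\delta^{p+2}\eta\big[(l-2)\delta^{l-2}\eta-1\big]\,.
\]
Since $\delta^{l-2}\eta_S\to0$ as $\delta\to0$, we have $I<0$ and $Q>0$
initially.

The {\it ascent} is the maximal interval starting at $s_0$ on which $V'\ge0$.
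The trajectory is a {\it hump} if the ascent ends at a crest $s_c$, of height
$A$, after which $V$ decreases monotonically to zero at a finite or infinite
$s$. Our aim is to show that humps have no plateau and obey bounds independent
of $\delta$ and $\eta$. This takes five steps.

(a) On the ascent $Q$ increases as long as $R>0$, by Eq.~(\ref{Q}), whereas
$R=0$ would give $Q\le0$. Hence $R>0$ and $F>0$. Also
$(F-sV)'=(n-1)sV'\ge0$ for $s\ge0$, and $F>nsV$ initially. Thus on the ascent
\be\label{asc}
R>0\,,\qquad F>0\,,\qquad F\ge sV\,.
\ee

(b) On the part of the ascent where $V\le1$,
\be\label{low}
s\le\bar s\equiv S+4+2/p\,,\qquad \psi\le CV\,,\qquad F\le CV\,.
\ee
Indeed, if $s$ reaches $S+2$ at a height $h<1$, then from there on
$dK/dV=D\ge V$, so $\psi^2\ge V^2-h^2$. The remaining length is at most
$\int_h^1V^{p/2}(V^2-h^2)^{-1/2}dV\le2+2/p$.

Next put $C_1=\sqrt{n\bar s}$. The function $D-C_1\psi-V$ starts negative, and
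at a zero its derivative would be at most $V(1-C_1V^{-p/2})<0$. So it stays
negative. Since $\psi\,d\psi/dV=D$, the inequality $\psi<2C_1V$ persists as
well. This proves (\ref{low}). In particular $q'\le CV^{l-2-p/2}$, and
Eq.~(\ref{I}) gives $I<0$ below a fixed small height.

(c) Suppose the ascent has a plateau at height $V_1$. There $I=0$, so
$q'>\beta$ at some earlier point. As $G$ increases, $K\le(V_1^l-V^l)/l$ at that
point. Let $m=2l-p-6$. Then $m>l$ and $m+l=2\omega$, so that
$x^m(1-x^l)\le l/(4\omega)$ on $[0,1]$. Therefore
\[
\beta^2<q'^2=2(l-1)^2(l-2)^2V^mK\le
\frac{(l-1)^2(l-2)^2}{2\omega}\,V_1^{2\omega}\,.
\]
The product $8\omega\beta^2=(3l-p-6)(l+p+2)^2$ increases with $p$ on
$[0,l-6]$, so it is at least $3(l-2)(l+2)^2$. We conclude that
$lV_1^{2\omega}>3/4$.

(d) On the part of the ascent where $lV^{2\omega}\ge3/4$, put $f=D/V^{l-1}$ and
$\rho=lK/V^l$. Let a dot denote the derivative with respect to $l\ln V$. By
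(\ref{asc}), $dF/dV=V/V'+ns\le V/V'+nF/V$. Since $l-1-n\ge l/2$ and $1+f>0$,
\be\label{frho}
\dot\rho=f-\rho\,,\qquad \dot f\le\sqrt{\frac2{3\rho}}-\frac{1+f}2\,.
\ee
On an interval where $f>0$, the function
$\Psi=f^2+(\sqrt\rho-\sqrt{8/3})^2-8/3$ then obeys
\[
\dot\Psi\le-f^2-\rho+\sqrt{8\rho/3}\le-\Psi\,.
\]
If the interval begins at a zero of $f$, then either $\rho=0$ or $\dot f\ge0$
there. In both cases $\rho\le8/3$, so $\Psi\le0$.

At a plateau $f=\rho=0$. After it, therefore, $f\le\sqrt{8/3}$ and hence
$\rho\le\sqrt{8/3}$. Starting instead from $V=1$ and using (\ref{low}), we get
$f\le(8/3+CV^{-l})^{1/2}$ for $V\ge1$. Since $\sqrt{8/3}<5/3$, the bounds
\be\label{53}
f\le\tfrac53\,,\qquad \rho\le\tfrac53
\ee
hold on the ascent after any plateau, and also above a fixed height
$\bar V\ge1$.

(e) Consider a hump, and let $V_a=(1-2/n)A$ and $V_b=bA$, where $b=1-3/(2n)$.
If the ascent passes through a height $W\in[V_a,A)$, Eq.~(\ref{level}) compares
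the two passages through it:
\be\label{updown}
K_\downarrow(W)-K_\uparrow(W)=\int_{V>W}k(V,W)\,ds<0\,.
\ee
So there is no plateau at such a height.

We claim that the ascent cannot satisfy (\ref{53}) at both $V_a$ and $V_b$.
Suppose it does. By Eq.~(\ref{updown}) the descent is slower than the ascent at
every height above $V_a$. As $k(V,V_a)=-\frac12(n-2)(V-V_a)(A-V)$, the choice
$W=V_a$ gives
\[
(n-2)\int_{\uparrow,\,V>V_a}(V-V_a)(A-V)\,ds\le K_\uparrow(V_a)
\le\frac{5V_a^l}{3l}\,.
\]
For $V_b\le V\le A$ we have $k(V,A)\le\frac72n(V-V_a)(A-V)$. At $V_b$ the bounds
(\ref{asc}) and (\ref{53}) give $lG\le\frac83V_b^l$, $F\le\frac83V_b^{l-1}$ and
$s\le\frac83V_b^{l-2}$. We integrate Eq.~(\ref{level}) with $W=A$ from $V_b$ to
the crest, where $G=A^l/l$, and obtain
\be
1\le\frac83\Big[b^l+\frac{21}8\,\frac ln\,b^{l-2}\Big]
+\frac{35}6\Big(1-\frac2n\Big)^{l-1}.
\ee
Now $l>2n+2$, the function $lb^l$ decreases in $l$ in this range, and
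$b^{2n}\le e^{-3-9/(4n)}$. Hence $(l/n)b^{l-2}\le2e^{-3}$, and the right side is
at most $\frac{50}3e^{-3}+\frac{35}6e^{-4}<0.94$. This contradiction proves the
claim.

By (d), it follows that {\it a hump has no plateau} and that $V_a\le\bar V$. The
crest is then confined to a fixed compact set:
\be\label{crest}
\kappa\le A\le C\,,\qquad 0<F(s_c)\le A^{l-1}\,,\qquad
-\frac n{2l}A^{l-2}\le s_c\le A^{l-2}\,.
\ee
The lower bound on $A$ follows from (b), since $I(s_c)\ge0$. The upper bound on
$s_c$ comes from (\ref{asc}). For the lower bound we integrate
Eq.~(\ref{level}) with $W=V_a$ down from the crest, which gives
$0\le A^l/l+2s_cA^2/n$.

Finally, fix $L\ge1$ with $s_c\ge-L$. For $s\le-L$, Eqs.~(\ref{mu}) and
(\ref{asc}) give $n|s|^{1/n}V\le-\mu(s)\le-\mu(-L)$. The last quantity is bounded
by Eqs.~(\ref{N}) and (\ref{crest}). Thus
\be\label{left}
V\le C|s|^{-1/n}\qquad(s_0\le s\le-L)\,.
\ee
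Since $s_0\to-\infty$ as $\eta\to0$ at fixed $\delta$, trajectories with small
$\eta$ are not humps.

{\it Trajectories close to a compacton:}
We say that $\eta$ {\it overshoots} if $V'>0$ up to a crest and $V'<0$ from there
up to and including a point where $F<0$. This condition is open in $\eta$.
An overshooting trajectory is a hump. Indeed, at the first zero of $F$ we have
$F'\le0$, so $s>0$ by Eq.~(\ref{ode}). From there on $V''<0$ and
$F''=(n+1)V'+nsV''<0$, and $V$ falls to zero.

Take $\eta=\eta_S$. Consider any sequence along which $S\to\infty$,
$n\to n_0\ge2$, and $\delta\to0$ so fast that the initial values of $N$, $E$ and
$s_0-S$ are negligible below. Put
\be\label{scale}
V=S^{\frac1{l-2}}\hat V(y)\,,\qquad s=S\hat s=s_0+S^{-\frac n{l-2}}y\,,\qquad
\varepsilon=S^{-\frac\omega{l-2}}\,,
\ee
and scale $F,N$ like $V^{l-1}$ and $K,E$ like $V^l$. Then
\[
\hat s_y=\varepsilon\,,\qquad \hat N_y=\varepsilon(n-1)\hat V\,,\qquad
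\hat E_y=\tfrac\varepsilon2(n-2)\hat V^2\,,\qquad \hat F=n\hat s\hat V-\hat N\,,
\]
and the definition of $E$ becomes
\be\label{Khat}
\hat K=\Lambda+\frac{\hat F^2}{2n\hat s}-\frac{\hat V^l}l\,,\qquad
\Lambda=\hat E-\frac{\hat N^2}{2n\hat s}\,.
\ee
Let $\phi$ be the compacton of velocity $n_0$ for the limiting value of $l$. It
satisfies $\phi^p\phi'^2=n_0\phi^2-2\phi^l/l$, and we denote its mass and
momentum by $M_\phi$ and $P_\phi$.

Fix a small $h$. Below this height (\ref{asc}) gives $\hat K\ge\hat V^2/4$ on the
ascent. Because $p>0$, the height $h$ is reached at $y=O(h^{p/2})$. By
continuous dependence $\hat V$ then follows $\phi$ over the crest and back down
to $h$. After that, Eq.~(\ref{Khat}) gives $\hat K\ge\hat V^2/4$, with
$\hat F>0$, down to a height $C\varepsilon$. This takes a further length
$O(h^{p/2})$. Since $h$ is arbitrary, on any further bounded interval of descent
we have
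\be\label{Lambda}
\Lambda=\varepsilon(n-2)\big[P_\phi+o(1)\big]
-\varepsilon^2\frac{(n-1)^2}{2n}\big[M_\phi^2+o(1)\big]\,.
\ee

If $\Lambda\ge\kappa\varepsilon^2$, then $\hat K\ge\kappa\varepsilon^2/2$, and
$\hat V$ reaches zero within a length $O(\varepsilon^{p/2})$. There
$\hat F=-\hat N<0$, so $\eta_S$ overshoots.

If $\Lambda\le-\kappa\varepsilon^2$, then $\hat K\ge0$ forces
$\hat F\ge\kappa\varepsilon$, so that $\hat V\asymp\varepsilon$ and
$\hat\psi_y\ge\kappa\varepsilon^{1-p/2}$. Since $\hat\psi=O(\varepsilon)$, the
descent stops within a length $O(\varepsilon^{p/2})$, and $\eta_S$ does not
overshoot.

{\it Construction of the profile:}
For fixed $n>2$ the first case occurs. So we can fix $S$ such that $\eta_S$
overshoots for all small $\delta$. Let $(\eta_*,\eta_S]$ be the maximal interval
of overshooting values. By (\ref{left}) we have $\eta_*>0$, and by openness
$\eta_*$ does not overshoot. By (\ref{crest}) and continuous dependence, its
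trajectory has $V'\ge0$ up to a point $s_c$ with $R(s_c)\ge0$, and $V'\le0$
afterwards.

Any solution with these properties has $V'<0$ beyond $s_c$, by the description
of the zeros of $V'$. It also tends to zero. Otherwise it would exist for all
$s>s_c$ with a limit $V_\infty>0$, and then $F\sim V_\infty s$ and
$\psi'\to\infty$. Furthermore $N$ eventually becomes positive. If it did not,
$VR$ would increase on the descent by Eq.~(\ref{R}), and $F\ge R$ would tend to
infinity. On a finite interval this contradicts Eq.~(\ref{N}), and on an infinite
one it contradicts $\psi<0$.

The trajectory $\eta_*$ is thus a hump, and so it has no plateau. As it does not
overshoot, $F\ge0$ on its descent. Then $nsV\ge N$, and the trajectory exists for
all $s>s_c$.

Now let $\delta\to0$. By (\ref{crest}) the data at the crest converge along a
subsequence. Let $V$ be the solution with the limiting data, on its maximal
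interval $(s_-,s_+)$. The starting points $s_0$ eventually lie to the left of any
compact subinterval, because the height there is $\delta$. So $V$ inherits the
monotonicity on both sides of the crest and the inequality $F\ge0$. On the
ascent it inherits $R\ge0$, the bounds (\ref{low}) and (\ref{left}), and $I\le0$
at small heights.

The argument just given shows that $s_+=\infty$, that $V\to0$ there, and that
$N>0$ for large $s$. At $s_-$ we have $V\to0$, by maximality or by (\ref{left}),
and then $F,K\to0$ by (\ref{low}). If $s_-$ is finite, then $N>0$ throughout, and
$nsV=F+N$ shows that $s_-\ge0$.

On the right tail $\mu$ is eventually positive and nondecreasing, and it is
bounded by (\ref{tail}). So $N\sim nC_+s^{1-1/n}$ with $C_+>0$. Since
$N'=(n-1)V$ is monotone, $V\sim C_+s^{-1/n}$. On an infinite left tail $\mu$ is
negative and nonincreasing, and $\mu(-\infty)\ne0$ by (\ref{impl}). This gives
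$V\sim C_-|s|^{-1/n}$ with $C_->0$.

In particular $V^l$ is integrable. As $G$ is largest at the crest, $\psi$ is
bounded, so $\int K\,ds=\frac12\int|\psi|V^{p/2}|dV|$ is finite too. By
Eq.~(\ref{J}), $J$ has a limit at each end, which is zero at a front. On an
infinite tail $G$ is monotone and integrable, so $sG\to0$ and $F^2/2$ has the
same limit as $J$. This limit is zero because $\psi$ is bounded. Therefore $H=0$,
and (i) is proved.

To prove (ii), take $n_0=2$ and $0<\theta<1$, and define $S_\pm$ by
\[
\varepsilon=4(1\mp\theta)(n-2)P_\phi/M_\phi^2\,.
\]
By Eq.~(\ref{Lambda}), for $n$ near $2$ and small $\delta$ the value $\eta_{S_+}$
overshoots and $\eta_{S_-}$ does not. With $S=S_+$, the value $\eta_*$ therefore
lies between them. The bound on the length of the initial rise gives
$s_-=\lim s_0\in[S_-,S_+]$. We let $\theta\to0$ slowly as $n\to2$. The argument
leading to Eq.~(\ref{Lambda}) and the monotonicity of the tail show that
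$\hat V\to\phi$ uniformly. Since $\omega/(l-2)=(p+6)/(p+4)+O(n-2)$, the left side
of (\ref{law}) tends to $M_\phi^2/(2P_\phi)$. Its value follows from
\be
\int\phi^j\,dy=\frac{\sqrt2}{p+4}\,(p+6)^{\frac{2j+p}{2p+8}}\,
{\rm B}\Big(\frac{2j+p}{2p+8},\frac12\Big)\,,\qquad j=1,2\,.
\ee

{\it Disappearance of the front for large $l$.}
Suppose that $s_-\ge0$ and that $n$ is large. In this section the constants
depend only on $p$. We have $F\le nsV$, and Eq.~(\ref{level}) gives
\be\label{Gint}
G(s)=\int_0^sk\big(V(s'),V(s)\big)\,ds'\,.
\ee
On the ascent this yields $G\le nsV^2/2$, and hence
\be\label{upper}
(V^{p/2})'\le\tfrac p2\sqrt{ns}\,,\qquad V^p\le Cns^3\,.
\ee
Also $G/V^2$ is nondecreasing there, because $R\ge0$. With $X=V(s')$ we thus have
$ds'\ge VX^{p/2-1}dX/\sqrt{2G(s)}$. Since $k(X,V)\ge\frac n2(V-X)^2$,
Eq.~(\ref{Gint}) gives $G^{3/2}\ge\kappa nV^{p/2+3}$.

Consequently there is a first point $s_1>s_-$ of the ascent where $G=2V^l/l$.
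Call its height $h$. Before $s_1$ we have $K\ge G/2$, so
$(V^{p/3})'\ge\kappa n^{1/3}$ and $h^p\ge\kappa n(s_1-s_-)^3$. If $s_-<s_1/2$, this
and (\ref{upper}) bound the slope of $(V/h)^{p/2}$ on $[0,s_1]$ by $C/s_1$. Then
$V$ spends a length at least $\kappa s_1$ below $h/4$, and likewise above $3h/4$.
If $s_-\ge s_1/2$, then $V=0$ on half of $[0,s_1]$. In both cases
\[
\int_0^{s_1}(W-V)^2ds\ge\kappa s_1W^2\qquad\hbox{for all }W\ge0\,.
\]
We insert this in Eq.~(\ref{Gint}) and use
$k(V,W)\ge\frac14(n-2)(W-V)^2-W^2/(n-2)$. For a fixed $\kappa_1\le1/2$ and large
$n$ we obtain
\be\label{window}
G\ge2\kappa_1ns_1V^2\qquad\hbox{for }s_1\le s\le\tfrac12\kappa_1ls_1\,.
\ee

Define $h_1$ by $h_1^{l-2}=\kappa_1lns_1$. The two bounds on $G(s_1)$ give
$1\le(h/h_1)^l\le C$, so $\psi(s_1)\le Ch_1^{l/2}$. In the interval
(\ref{window}), while $V\ge h_1$, we have $F\le nsV\le\frac12V^{l-1}$ and thus
$\psi'\le-\frac12h_1^{l-1-p/2}$. As $\psi$ is a constant multiple of
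$(V^{p/2+1})'$, the profile passes its crest and descends to $h_1$ within a length
$Ch_1^{p/2+1-l/2}$. By (\ref{upper}) this is at most $Cs_1$.

Below $h_1$, (\ref{window}) gives $K\ge\kappa_1ns_1V^2$. So $V$ reaches zero within
a further length $Ch_1^{p/2}/\sqrt{ns_1}\le Cs_1$. For large $l$ both stages fit
inside the interval (\ref{window}). This contradicts $s_+=\infty$ and proves (iii).

{\it Smoothness of the tails:}
Let $s_-=-\infty$. For (iv) we need the bounds
\be\label{symbol}
|V^{(j)}|\le C_jV(1+|s|)^{-j}\,,\qquad j=1,2,\dots
\ee
On each tail Eq.~(\ref{ode}) has a formal solution
$|s|^{-1/n}\sum_{i\ge0}c_i|s|^{-i\omega/n}$ with $c_0=C_\pm$, because it expresses
$i\omega c_i$ through the earlier coefficients. Let $\tilde V$ be a long
truncation. Then $e=\tilde V+ns\tilde V'-F[\tilde V]'$ and $e'$ decay like any
prescribed power. Put $w=V-\tilde V$ and $g=F-F[\tilde V]$. We have $g\to0$ and
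\[
g'=w+nsw'+e\,,\qquad
g=V^pw''+\tfrac p2V^{p-1}(V'+\tilde V')w'+O(V^p/s^2)\,w\,.
\]
Differentiating the first relation and eliminating $w'$ and $w''$ gives
\be\label{geq}
g''+\gamma g'-nsV^{-p}g=O\big(|\gamma|(|w|+|e|)+|e'|\big)\,,\qquad
\gamma=\frac{p(V'+\tilde V')}{2V}-\frac{n+1}{ns}\,.
\ee
For large $|s|$ both terms of $\gamma$ have the sign of $-s$, so
$|\gamma|\ge1/|s|$.

Assume $g=O(|s|^{-m})$, which holds for $m=0$. The function
$|s|^{1/n-1}(nsw-g)$ vanishes at infinity, and its derivative is
$|s|^{1/n-1}[(n-1)g/(ns)-e]$. Hence $w=O(|s|^{-m-1})$, and the right side of
Eq.~(\ref{geq}) is $O(|\gamma||s|^{-m-1})$.

On the right tail the boundedness of $\psi$ gives
$|\gamma|\le CV^{-1-p/2}=o(sV^{-p})$. The maximum principle, with barriers
$\pm Cs^{-m-1}$, then gives $g=O(s^{-m-1})$.

On the left tail $I\le0$ gives $V'\le2V/(n|s|)$ and $D^2\le CV^{p+2}/|s|$. So
$\gamma=O(1/|s|)$, and $Z=(g'^2+n|s|V^{-p}g^2)^{1/2}$ tends to zero at $-\infty$.
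Since $\gamma>0$ and $|s|V^{-p}$ decreases with $s$, Eq.~(\ref{geq}) gives
$Z'\le C|s|^{-m-2}$. Again $g=O(|s|^{-m-1})$.

By induction, $w$ decays like any prescribed power if the truncation is long
enough. Each derivative of $V$ grows at most polynomially, by Eq.~(\ref{ode}) and
the boundedness of $\psi$ and $F$. Interpolation on unit intervals then makes any
fixed number of derivatives of $w$ negligible, and (\ref{symbol}) follows.

{\it Smooth periodic collapsing solutions:}
We follow the idea of solving backward from the singular time \cite{Merle}. The
weights and the fourth-order regularization are those of the local theory of
quasilinear KdV equations \cite{Mietka,GHM2}. The point to check is that the
growth rate in these estimates is only $C/\tau$, where $\tau=T-t$.

By (\ref{symbol}) and Eq.~(\ref{css}), the solution (\ref{ss}) extends smoothly to
$t=T$ for $x\ne0$, with the positive values $C_\pm|x|^{-1/n}$. Choose a smooth
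positive function on the circle minus the origin which has these values near the
origin. Equation (\ref{css}) determines from it a formal Taylor series in $t-T$,
and Borel's lemma gives a smooth function with that series. We join this function
to the solution (\ref{ss}) by a cutoff in $x$, in a region where their Taylor
series agree.

The result $U$ equals (\ref{ss}) near $x=0$. Its residual $U_t+F[U]_x$ is
$O(\tau^\infty)$, that is, $O(\tau^j)$ for every $j$, with all derivatives. With
$d=(x^2+\lambda^{2n})^{1/2}$ on the period centered at $0$, and for small $\tau$,
\be\label{U}
U\asymp d^{-1/n}\,,\qquad |\partial_x^jU|\le C_jUd^{-j}\,,\qquad
\frac{U^p}{d^3}+\frac{U^{l-2}}d\le\frac C{d^{\omega/n}}\le\frac C\tau\,,\qquad
d\ge\kappa\tau\,.
\ee

For small $\nu>0$ put $u=U+v$ and solve
\be\label{reg}
v_\tau=F[u]_x+U_t-\nu v_{xxxx}\,,\qquad v=0\ \hbox{ at }\tau=\nu^{1/4}\,.
\ee
This problem is semilinear and parabolic. It has a smooth solution, which
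continues as long as $\|v\|_{H^5}\le\kappa$. Under this bound $u\asymp U$ and
$|\partial_x^ju|\le Cud^{-j}$ for $j\le4$, and also $|u_\tau|\le Cu/\tau$.

Let $a=u^p$ and $v_m=\partial_x^mv$, and note that
\[
F[u]_x=au_{xxx}+2a_xu_{xx}+\tfrac12p(p-1)u^{p-2}u_x^3+(l-1)u^{l-2}u_x\,.
\]
For $m=0$ and for $m\ge5$ we therefore have
\be\label{vm}
\partial_\tau v_m=av_{m+3}+(m+2)a_xv_{m+2}+b_1v_{m+1}+b_0v_m-\nu v_{m+4}+r_m\,.
\ee
Here $b_1$ contains at most two derivatives of $u$ or $U$ and has size
$u^pd^{-2}+u^{l-2}$, while $b_0$ contains one more derivative. By (\ref{U}),
\[
|b_0|+|b_1|/d+|\partial_xb_1|\le C/\tau\,.
\]
The term $r_0$ is the residual. For $m\ge5$, $r_m$ involves only
$v_0,\dots,v_{m-1}$, and it is at most linear in $v_{m-1}$ when $m\ge6$. If $v$ is
bounded in $H^5$ and in $H^{m-1}$, it follows that
\[
\|r_m\|_{L^2}\le C\tau^{-C}\|v\|_{H^{m-1}}+O(\tau^\infty)\,.
\]

Set $\zeta=a^{(2m+1)/3}$ and ${\cal E}_m^2=\int\zeta v_m^2dx$. We multiply
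Eq.~(\ref{vm}) by $2\zeta v_m$ and integrate by parts. The coefficient of
$v_{m+1}^2$ is $3(\zeta a)_x-2(m+2)\zeta a_x=0$. The coefficient of $v_m^2$ is
\[
\zeta_\tau-(\zeta a)_{xxx}+(m+2)(\zeta a_x)_{xx}-(\zeta b_1)_x+2\zeta b_0
\le C\zeta/\tau\,.
\]
The regularizing term contributes at most
$C\nu\int(\zeta_{xx}^2/\zeta+|\zeta_{xxxx}|)v_m^2dx$. This is at most
$C{\cal E}_m^2$, because $\nu\le\tau^4\le Cd^4$. Using the interpolation
$\tau^{-C}\|v\|_{H^{m-1}}\le{\cal E}_m/\tau+C\tau^{-C'}{\cal E}_0$, we arrive at
\be
\frac{d{\cal E}_0}{d\tau}\le\frac C\tau{\cal E}_0+O(\tau^\infty)\,,\qquad
\frac{d{\cal E}_m}{d\tau}\le\frac C\tau{\cal E}_m+C\tau^{-C'}{\cal E}_0
+O(\tau^\infty)\,,
\ee
with constants that may depend on $m$ but not on $\nu$.

The integrating factor is a power of $\tau$. Hence ${\cal E}_0=O(\tau^\infty)$,
and then ${\cal E}_5=O(\tau^\infty)$. So the bound $\|v\|_{H^5}\le\kappa$ persists
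up to a time $\tau_0$ independent of $\nu$. By induction
${\cal E}_m=O(\tau^\infty)$ on the same interval for all $m\ge6$. As $\nu\to0$, a
subsequence converges with all spatial derivatives, locally uniformly on
$0<\tau\le\tau_0$. The limit is a smooth positive solution of Eq.~(\ref{css}) with
$u-U=O(\tau^\infty)$. This proves (iv).

{\it General remarks.}
The line $l=p+6$, where the compacton energy (\ref{cks}) changes sign, is also the
exact threshold for the existence of collapse profiles. For $p=2$ the profiles
exist precisely where Ref.~\onlinecite{HRS} finds an unstable mode. Near the
threshold, Eq.~(\ref{Lambda}) expresses a balance between the momentum that the
shrinking compacton releases and the momentum carried by the mass it leaves
behind.

We have obtained collapse with finite $M$ and $P$ only from profiles without a
front, which covers $l\ge l_1(p)$, and we have not computed $l_1(p)$. The same
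statement near the threshold would need a perturbation theory at the moving
front. We have not studied the uniqueness or stability of the profiles. Our result
at $l=p+6$ does not exclude collapse that is not self-similar, which does occur
for $p=0$ \cite{MM}.

\end{document}
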